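\documentclass[11pt]{article}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title{The Matrix Expander Chernoff Bound up to a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
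We determine, up to an absolute constant factor, the worst-case probability that a sum of bounded, mean zero, $d\times d$ Hermitian matrices sampled along an expander walk has a large eigenvalue. The answer is $\min\{1,d\tau\}$, where $\tau$ is the corresponding tail probability of the two-state walk with the same spectral gap. This holds for all dimensions, lengths and gaps, subject only to an integrality condition on thresholds close to the maximum. In particular, we recover the ``missing factor'' in the matrix expander Chernoff bound of Garg, Lee, Song and Srivastava \cite{GLSS18} and in its recent sharpening by Song \cite{Son26}. The proof replaces the multi-matrix Golden-Thompson inequality by a new inequality in which the average over complex parameters is taken inside the norm. We combine it with a stability version of the Le\'on-Perron estimate for the transfer operator of the walk.
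\end{abstract}

\section{Introduction}

According to the Chernoff bound, a sum of $k$ independent mean zero variables in $[-1,1]$ exceeds $x\sqrt k$ with probability at most $e^{-x^2/2}$. The constant in the exponent is optimal, but the probability is overestimated by a factor of order at least $x$. Talagrand \cite{Tal95} called this the \emph{missing factor}. His work and that of Eaton, Pinelis and Bentkus \cite{Eat74,Pin94,Ben04} restore it, and lead to bounds that are within a constant factor of a Gaussian or binomial tail.

The Chernoff bound has been extended to samples taken along a random walk on an expander by Gillman \cite{Gil98}, with the optimal exponent found by Le\'on and Perron \cite{LP04}. It has also been extended to independent random matrices \cite{AW02,Tro12}. Garg, Lee, Song and Srivastava \cite{GLSS18} united the two extensions and so settled a conjecture of Wigderson and Xiao. Let $v_1,\dots,v_k$ be a stationary walk on a $\lambda$-expander, and let $f$ be a mean zero function on the vertices whose values are $d\times d$ Hermitian matrices of norm at most $1$. They showed that
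\begin{equation}\label{eq:glss}
\Pr\left[\lambda_{\max}\left(\frac1k\sum_{j=1}^k f(v_j)\right)\ge\eps\right]\le d^{2-\pi/4}\exp\left(-(1-\lambda)k\eps^2/80\right).
\end{equation}
More general chains and better constants were obtained in \cite{QWL20,NSW24}. The best bound known to us is due to Song \cite{Son26} (see also \cite{Kac26}), who replaced the right hand side of \eqref{eq:glss} by
\begin{equation}\label{eq:song}
d\cdot e^{-x^2/2},\qquad\text{where } x=\eps\sqrt{\frac{1-\lambda}{1+\lambda}\,k}.
\end{equation}
The constant in this exponent cannot be improved. However, all of these results apply Markov's inequality to a moment generating function, and all of them lose the missing factor. The problem of recovering it for matrices was raised by Martinez-Taboada and Ramdas \cite{MR26}.

In this paper we find the worst-case order of the probability in \eqref{eq:glss} itself, rather than that of its logarithm.

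\subsection{A Matrix Expander Chernoff Bound with the Missing Factor}

Given $\lambda\in[0,1)$ and $\eps\in(0,1)$, let $\eta\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:eta}
\eps=\frac{(1+\lambda)\eta}{1+\lambda\eta^2},
\end{equation}
and define
\[
J_\lambda(\eps)=\frac{1+\eps}{2}\log\frac{1+\eta}{1+\lambda\eta}+\frac{1-\eps}{2}\log\frac{1-\eta}{1-\lambda\eta},
\qquad
B_{k,\lambda}(\eps)=\frac{\exp(-kJ_\lambda(\eps))}{1+\eta\sqrt{(1-\eta^2)(1-\lambda)k}}.
\]
The function $J_\lambda$ is the optimal scalar exponent of \cite{LP04}. The main point of our result is the denominator.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a $\lambda$-expander on $V$, and let $f_1,\dots,f_k:V\to\C^{d\times d}$ satisfy:
\begin{enumerate}
\item Every $f_j(v)$ is Hermitian, with $\|f_j(v)\|\le1$.
\item $\sum_{v\in V}f_j(v)=0$ for every $j$.
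\end{enumerate}
Let $v_1,\dots,v_k$ be a stationary walk on $G$, let $\eps\in(0,1)$, and let $N$ be the number of eigenvalues of $\frac1k\sum_j f_j(v_j)$ that are at least $\eps$. Then
\[
\Pr\left[\lambda_{\max}\left(\frac1k\sum_{j=1}^k f_j(v_j)\right)\ge\eps\right]\le \E[N]\le C\cdot d\cdot B_{k,\lambda}(\eps).
\]
\end{theorem}

Replacing $f_j$ by $-f_j$ gives the same bound for the smallest eigenvalue. The following weaker form says that the tail is at most $O(d)$ times a Gaussian tail. It improves \eqref{eq:song} by a factor of order $1+x$.

\begin{corollary}\label{cor:gauss}
In the setting of Theorem \ref{thm:main}, with $x$ as in \eqref{eq:song} and an absolute constant $C'$,
\[
\Pr\left[\lambda_{\max}\left(\frac1k\sum_{j=1}^k f_j(v_j)\right)\ge\eps\right]\le \frac{C'd}{1+x}\,e^{-x^2/2}.
\]
\end{corollary}

\subsubsection*{Techniques}

For Hermitian $H_1,\dots,H_k$, write
\[
\Gamma(z)=e^{zH_1}e^{zH_2}\cdots e^{zH_k}.
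\]
The proofs of \eqref{eq:glss} and \eqref{eq:song} use the multi-matrix Golden-Thompson inequalities of \cite{SBT17,GLSS18}. These control $\tr\exp(\theta\sum_jH_j)$ by an average of $\|\Gamma(z)\|_F^2$ over complex $z$. For scalars, $|\Gamma(z)|$ does not depend on the imaginary part of $z$. Such an average therefore cannot detect the oscillation that produces the missing factor. Our first ingredient is an inequality that keeps this oscillation.

\begin{theorem}[Multi-matrix eigenvalue counting inequality]\label{thm:count}
Let $H_1,\dots,H_k$ be Hermitian, $t\in\R$ and $\theta>0$. The number of eigenvalues of $\sum_jH_j$ that are at least $t$ is at most
\[
e^{2-\theta t}\,\Big\|\E_a\big[\omega(a)\,\Gamma(\theta/2+\ii a)\big]\Big\|_F^2,
\]
where $a$ is a Cauchy variable of scale $\theta/2$, and $\omega$ is a function of modulus one that depends only on $t$ and $\theta$.
\end{theorem}

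The proof, in Section \ref{sec:count}, is short and uses no interpolation. As in the scalar works \cite{Eat74,Pin94,Ben04}, we replace the exponential by a power of a positive part. We evaluate the positive part in Feynman's ordered operator calculus \cite{Fey51}. The closest inequality we know is that of Kumar and Meka \cite{KM26}, who bound $\tr[(H_1+H_2)_+^3]$ by its ordered counterpart. Like the classical Golden-Thompson inequality, it concerns two matrices, and so is suited to independent summands.

Expanding the square in Theorem \ref{thm:count} gives the transfer operator of \cite{GLSS18}, except that the left and right products now carry independent frequencies $a$ and $b$. It is known that this operator, suitably normalized, is a contraction in a weighted norm \cite{LP04,FJS21,NSW24,Kac26}. We have to show that it contracts strictly as $a+b$ moves away from zero. Our second ingredient is an expression for the loss in one step as a sum of squares, which forces any vector with small loss to have a specific form.

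When $\lambda$ is bounded away from $1$, looking at one step at a time is enough. To obtain a constant independent of $\lambda$, we follow the vector over a block of steps. As in Healy's argument \cite{Hea08}, we split it into a constant part and a mean zero part. If the loss is small, these two parts acquire different phases. On the other hand, their relative phase is determined by the trace of a product of two Hermitian matrices, which is real. Hence the loss cannot be small. The details are in Section \ref{sec:main}.

\subsection{Optimality}

The \emph{sticky walk} $\xi_1,\xi_2,\dots$ on $\{-1,1\}$ starts at a uniform point and changes sign with probability $(1-\lambda)/2$ at each step. It is a stationary walk on a $\lambda$-expander with two vertices. Let
\[
\tau_{k,\lambda}(\eps)=\Pr[\xi_1+\dots+\xi_k\ge\eps k].
\]
Our second result shows that Theorem \ref{thm:main} is tight, not only for the largest eigenvalue but for the $i$-th largest eigenvalue $\lambda_i$ for every $i$.

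\begin{theorem}\label{thm:opt}
Let $\lambda\in[0,1)$, $k\ge1$ and $\eps\in(0,1)$. Suppose that $\eps\le0.99$ or that $(1+\eps)k/2$ is an integer. Then $B_{k,\lambda}(\eps)=\Theta(\tau_{k,\lambda}(\eps))$, and for all $1\le i\le d$,
\[
\sup\ \Pr\left[\lambda_i\left(\frac1k\sum_{j=1}^kf_j(v_j)\right)\ge\eps\right]=\Theta\left(\min\left\{1,\ \frac di\cdot\tau_{k,\lambda}(\eps)\right\}\right).
\]
The supremum is over all $G$ and $f_1,\dots,f_k$ as in Theorem \ref{thm:main}, and the implied constants are absolute. The lower bound holds already for an undirected graph and $f_1=\dots=f_k$.
\end{theorem}

The integrality condition says that $\eps k$ is a possible value of $\xi_1+\dots+\xi_k$. Some such condition is necessary when $\eps$ is close to $1$ (Remark \ref{rem:lattice}). Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}.

\section{Preliminaries}\label{sec:prelim}

We write $\ii=\sqrt{-1}$ and $y_+=\max\{y,0\}$. The symbols $\lesssim$, $\gtrsim$, $\Theta$ and $\Omega$ hide absolute positive constants only. A Cauchy variable of scale $s$ has density $s/(\pi(s^2+a^2))$ at $a\in\R$.

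We identify a regular graph, possibly weighted or directed, with its doubly stochastic transition matrix $P$. It is a \emph{$\lambda$-expander} if $\|Py\|_2\le\lambda\|y\|_2$ whenever the entries of $y$ sum to zero. A walk is \emph{stationary} if its first vertex is uniform.

\subsection{Linear Algebra}

\noindent{\bf Matrices.} For a matrix, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. The semidefinite order is denoted by $\preceq$.

\medskip
\noindent{\bf Matrix-valued functions.} Let $\cH$ be the Hilbert space of functions $g:V\to\C^{d\times d}$, with inner product $\langle g,h\rangle=\E_v\tr[g(v)^*h(v)]$ for uniform $v$. For an element of $\cH$, including a constant function, $\|\cdot\|$ always denotes the norm of $\cH$. We write $g=g^\parallel+g^\perp$, where $g^\parallel=\E_v[g(v)]$ is constant and $g^\perp$ has mean zero. This decomposition is orthogonal. Define
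\[
(\wt Pg)(v)=\sum_{w\in V}P_{w,v}\,g(w)=\E[g(v_j)\mid v_{j+1}=v].
\]
The operator $\wt P$ fixes the constants. It preserves the space of mean zero functions and has norm at most $\lambda$ there.

\subsection{Parameters}

Put $\gamma=1-\lambda$ and $\sigma=\sqrt{1-\eta^2}$. Equation \eqref{eq:eta} gives
\begin{equation}\label{eq:epsfacts}
\frac{\eps}{1+\lambda}\le\eta\le\eps,\qquad 1\pm\eps=\frac{(1\pm\eta)(1\pm\lambda\eta)}{1+\lambda\eta^2}.
\end{equation}
Define $\theta>0$ and $\rho\ge1$ by
\begin{equation}\label{eq:M}
\frac{e^{\pm\theta}}{\rho}=M_\pm:=\frac{1\pm\eta}{1\pm\lambda\eta}.
\end{equation}
Then
\begin{equation}\label{eq:theta}
\theta=\artanh\eta-\artanh(\lambda\eta),\qquad \tanh\theta=\frac{\gamma\eta}{1-\lambda\eta^2},\qquad J_\lambda(\eps)=\theta\eps-\log\rho.
\end{equation}
By \eqref{eq:epsfacts}, the expression defining $J_\lambda$ has zero partial derivative in $\eta$ at the solution of \eqref{eq:eta}. Hence $J_\lambda'(\eps)=\theta$. Also $J_\lambda(\eps)\to0$ as $\eps\to0$.

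\section{A new multi-matrix inequality}\label{sec:count}

Inserting the spectral decomposition of each $H_j$ into $\Gamma$ gives a finite expansion
\[
\Gamma(z)=\sum_{y\in\R}e^{zy}\,\Gamma_y .
\]
The value and the derivative at $z=0$ show that
\begin{equation}\label{eq:moments}
\sum_y\Gamma_y=I,\qquad \sum_yy\,\Gamma_y=S:=\sum_{j=1}^kH_j.
\end{equation}
If the $H_j$ commute, the $\Gamma_y$ are the spectral projections of $S$. In general they are not even Hermitian. Nevertheless, the \emph{ordered positive part}
\[
\Phi_s=\sum_y(y-s)_+\,\Gamma_y
\]
controls $S$ from above.

\begin{lemma}\label{lem:ordered}
For every $s\in\R$, we have $S-sI\preceq\Phi_s+\Phi_s^*$.
\end{lemma}

\begin{proof}
Since $2y_+=y+|y|$, Eq.~\eqref{eq:moments} gives $2\Phi_s=S-sI+\sum_y|y-s|\Gamma_y$. It suffices to show that the last sum has positive semidefinite Hermitian part. Let $U(a)=e^{-\ii sa}\Gamma(\ii a)$. The formula $|y|=\frac1\pi\int_\R(1-\cos ay)a^{-2}\,\mathrm da$ yields
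\[
\sum_y|y-s|\,\Gamma_y=\frac1\pi\int_\R\left(I-\frac{U(a)+U(-a)}2\right)\frac{\mathrm da}{a^2}.
\]
The matrices $U(\pm a)$ are unitary, so the integrand has positive semidefinite Hermitian part for every $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Take $s=t-2/\theta$. If $w$ is a unit eigenvector of $S$ with eigenvalue at least $t$, then Lemma \ref{lem:ordered} gives $|w^*\Phi_sw|\ge1/\theta$. The number of such eigenvalues is therefore at most $\|\theta\Phi_s\|_F^2$.

Write $z=\theta/2+\ii a$. Fourier inversion for the function $y_+e^{-\theta y/2}$ gives $y_+=\frac1{2\pi}\int_\R e^{zy}z^{-2}\,\mathrm da$. Hence
\[
\theta\Phi_s=\frac{\theta}{2\pi}\int_\R\frac{e^{-sz}\,\Gamma(z)}{z^2}\,\mathrm da
=e^{1-\theta t/2}\int_\R\omega(a)\,\Gamma(z)\,\frac{\theta\,\mathrm da}{2\pi|z|^2},
\qquad \omega(a)=e^{-\ii sa}\,\frac{\overline z}{z}.
\]
The weight $\theta/(2\pi|z|^2)$ is the Cauchy density of scale $\theta/2$.
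\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with two reductions. First, we may assume $\lambda>0$, since a $0$-expander is a $\lambda$-expander for every $\lambda$, and $B_{k,\lambda}(\eps)$ is continuous in $\lambda$. Second, attach a fresh uniform sign to each vertex of the walk. The result is a stationary walk on a $\lambda$-expander with vertex set $V\times\{-1,1\}$. On this set, define
\[
X_j(v,\pm1)=\begin{bmatrix}f_j(v)&\pm\sqrt{I-f_j(v)^2}\\ \pm\sqrt{I-f_j(v)^2}&-f_j(v)\end{bmatrix}.
\]
These functions are Hermitian, have mean zero, and satisfy $X_j^2=I$. The original sum is a principal submatrix of the new one, so by interlacing $N$ does not decrease. At the cost of a factor $2$ in $C$, we may thus assume from now on that the summands are mean zero Hermitian functions $X_j:V\to\C^{d\times d}$ with $X_j^2=I$.

For $a,b\in\R$, define operators $D_j$ on $\cH$ by
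\[
D_jg=\rho^{-1}\,e^{(\theta/2+\ii a)X_j}\,g\,e^{(\theta/2+\ii b)X_j},
\]
where products are taken pointwise. Let
\[
g_1=I,\qquad h_j=D_jg_j,\qquad g_{j+1}=\wt Ph_j,\qquad \cE_j=\|g_j^\parallel\|^2+\lambda^{-1}\|g_j^\perp\|^2 .
\]
Note that $\cE_1=d$. By the Markov property and induction,
\begin{equation}\label{eq:transfer}
\E\left[\tr\left[\prod_{j=k}^1e^{(\theta/2+\ii a)X_j(v_j)}\prod_{j=1}^ke^{(\theta/2+\ii b)X_j(v_j)}\right]\right]=\rho^k\langle I,g_{k+1}\rangle .
\end{equation}
Most of the work lies in the following decay estimate.

\begin{lemma}\label{lem:decay}
Let $u=a+b$, $\nu=\min\{1,\theta+|a|+|b|\}$ and $\kappa=\eta\sigma|\sin u|/\nu$. Then
\[
\cE_{k+1}\lesssim d\cdot\exp\left(-\Omega(k\gamma\kappa^2)\right).
\]
\end{lemma}

Let us first deduce the theorem. With $a,b$ independent Cauchy variables of scale $\theta/2$,
\begin{align*}
\E[N]&\le e^{2-\theta k\eps}\rho^k\cdot\E_{a,b}\,|\langle I,g_{k+1}\rangle|\\
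&\lesssim d\,e^{-kJ_\lambda(\eps)}\cdot\E_{a,b}\exp\left(-\Omega\left(k\gamma\eta^2\sigma^2\,\frac{\sin^2u}{\nu^2}\right)\right)\\
&\lesssim\frac{d\,e^{-kJ_\lambda(\eps)}}{1+\eta\sigma\sqrt{\gamma k}}=d\cdot B_{k,\lambda}(\eps).
\end{align*}
In the first step we apply Theorem \ref{thm:count} with $t=k\eps$, expand the square, replace $a$ by $-a$, and use \eqref{eq:transfer}. The second step uses \eqref{eq:theta}, the bound $|\langle I,g_{k+1}\rangle|^2\le d\,\cE_{k+1}$, and Lemma \ref{lem:decay}. The third is an elementary estimate for Cauchy variables, Lemma \ref{lem:cauchy}. It remains to prove Lemma \ref{lem:decay}.

\subsection{The loss in one step}

Fix $j$, and omit it from the notation where possible. Write $c=c_j=g_j^\parallel$ and $c'=c_{j+1}=h_j^\parallel$.

The maps $L:g\mapsto Xg$ and $R:g\mapsto gX$ are commuting self-adjoint involutions of $\cH$. Let $Z=(L+R)/2$, and let $Q_+,Q_0,Q_-$ be its spectral projections for the eigenvalues $1,0,-1$. Then $((L-R)/2)^2=Q_0$. For a constant function $w$ we have $\langle w,Zw\rangle=0$, because $X$ has mean zero. Consequently,
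\begin{equation}\label{eq:const}
\|Q_\pm w\|^2=\tfrac12\|Zw\|^2,\qquad \|Xw-Zw\|=\|wX-Zw\|=\|Q_0w\|\qquad\text{for constant }w.
\end{equation}

We have $D=MU$, where $M=\rho^{-1}e^{\theta Z}$ is positive and $U=e^{\ii(aL+bR)}$ is unitary. On the range of $Q_\pm$, these operators act as the scalars $M_\pm$ of \eqref{eq:M} and $e^{\pm\ii u}$. On the range of $Q_0$, the operator $M$ acts as $M_0=\sqrt{M_+M_-}$. Since $\lambda M_+<1$, we can define positive operators
\[
A=\gamma(I-\lambda M)^{-1},\qquad W=MA,
\]
which satisfy $A=\gamma I+\lambda W$. All these operators commute. With the same convention for subscripts, $A_\pm=1\pm\lambda\eta$ and $W_\pm=1\pm\eta$. From $M_-\le M_0\le(M_++M_-)/2$ we get
\begin{equation}\label{eq:A0}
1-\lambda\eta\le A_0\le1-\lambda^2\eta^2,
\end{equation}
and hence $W_0=M_0A_0\le\sqrt{1-\eta^2}$. Setting $q=1-W_0$, we conclude that
\begin{equation}\label{eq:AW}
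W=I+\eta Z-qQ_0,\qquad A=I+\lambda\eta Z-\lambda qQ_0,\qquad \eta^2/2\le q\le1 .
\end{equation}
Define $\ell=\ell_j\ge0$ by
\begin{equation}\label{eq:ell}
\ell^2=\lambda^{-1}\|A^{-1/2}(g-Ac)\|^2+\|W^{-1/2}(h-Wc')\|^2+q\|Q_0c\|^2+q\|Q_0c'\|^2.
\end{equation}
The next claim is the Le\'on-Perron contraction with a remainder term. The use of the resolvent $A$ follows \cite{Mia14,Kac26}.

\begin{claim}\label{cla:loss}
$\gamma\ell_j^2\le\cE_j-\cE_{j+1}$. In particular, $\cE_j$ is nonincreasing in $j$.
\end{claim}

\begin{proof}
By \eqref{eq:AW}, $\langle c,Ac\rangle=\|c\|^2-\lambda q\|Q_0c\|^2$ and $\langle c',Wc'\rangle=\|c'\|^2-q\|Q_0c'\|^2$. Therefore
\begin{align*}
\gamma\ell^2&=\frac\gamma\lambda\left(\langle g,A^{-1}g\rangle-\|c\|^2\right)+\gamma\left(\langle h,W^{-1}h\rangle-\|c'\|^2\right)\\
&=\frac1\lambda\|g\|^2-\frac\gamma\lambda\|c\|^2-\lambda\|h\|^2-\gamma\|c'\|^2\\
&=\cE_j-\left(\|c'\|^2+\lambda\|h^\perp\|^2\right).
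\end{align*}
The first step expands the squares in \eqref{eq:ell}. The second uses $\gamma A^{-1}=I-\lambda M$, $\gamma W^{-1}=M^{-1}-\lambda I$ and $\langle h,M^{-1}h\rangle=\langle g,Mg\rangle$. The last bracket is at least $\cE_{j+1}$, since $\|g_{j+1}^\perp\|\le\lambda\|h^\perp\|$.
\end{proof}

\begin{claim}\label{cla:structure}
The following inequalities hold:
\begin{enumerate}
\item $\eta\|Q_0c\|\le\sqrt2\,\ell$.
\item $\|g^\perp-\lambda\eta Xc\|\le5\ell$ and $\|g^\perp-\lambda\eta\,cX\|\le5\ell$.
\item $\cE_j\lesssim\|c\|^2+\ell^2$.
\item $\sigma|\sin u|\cdot\|Zc\|\le2\ell$.
\end{enumerate}
\end{claim}

\begin{proof}
Part 1 follows from $q\ge\eta^2/2$. By \eqref{eq:AW} and $A\preceq2I$,
\[
\|g^\perp-\lambda\eta Zc\|=\|(g-Ac)-\lambda qQ_0c\|\le\sqrt{2\lambda}\,\ell+\lambda\ell\le3\sqrt\lambda\,\ell.
\]
Together with \eqref{eq:const} and Part 1, this gives Part 2. It also gives $\lambda^{-1/2}\|g^\perp\|\le\|c\|+3\ell$, and so Part 3.

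For Part 4, note that $h-WUc=MU(g-Ac)$. Since $\lambda M\preceq I$,
\[
\|W^{-1/2}(h-WUc)\|=\|M^{1/2}A^{-1/2}(g-Ac)\|\le\ell.
\]
Comparing with the second term of \eqref{eq:ell}, we get $\|W^{1/2}(Uc-c')\|\le2\ell$. Discard the $Q_0$ component, and apply \eqref{eq:const} to the constants $e^{\pm\ii u}c-c'$. This gives
\[
4\ell^2\ge\frac{1+\eta}2\|e^{\ii u}Zc-Zc'\|^2+\frac{1-\eta}2\|e^{-\ii u}Zc-Zc'\|^2\ge\sigma^2\sin^2u\cdot\|Zc\|^2,
\]
where the last step uses $p\|y\|^2+(1-p)\|y'\|^2\ge p(1-p)\|y-y'\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay} when $\nu\ge\eta/2$]
We always have $|\sin u|\le\nu$, so $\kappa\le\eta\le1$. In the present case we also have $\kappa\le2\sigma|\sin u|$. As $\|c\|^2=\|Q_0c\|^2+\|Zc\|^2$, Parts 1, 3 and 4 of Claim \ref{cla:structure} give $\kappa^2\cE_j\lesssim\ell_j^2$. By Claim \ref{cla:loss}, $\cE_{j+1}\le(1-\Omega(\gamma\kappa^2))\cE_j$ for every $j$, and the lemma follows.
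\end{proof}

\subsection{The loss in a block of steps}

From now on assume $\nu<\eta/2$. Then $\nu=\theta+|a|+|b|$, and $|u|<1/2$. Put
\[
\delta=\nu\sigma/\eta<1/2,\qquad m=\lfloor1/\delta\rfloor .
\]
By \eqref{eq:theta} and $\tanh\theta\le\nu$, we have $\gamma\le(\nu/\eta)(1-\lambda\eta^2)\le(1-\lambda\eta^2)/2$. Since $1-\lambda\eta^2=\sigma^2+\gamma\eta^2$, it follows that
\begin{equation}\label{eq:small}
\lambda\ge1/2,\qquad1-\lambda\eta^2\le2\sigma^2,\qquad\gamma\le2\sigma\delta .
\end{equation}
We show that, up to an error controlled by $\ell_j$, the operator $D_j$ multiplies the two parts of $g_j$ by the scalars
\[
\alpha=\cos u+\ii\eta\sin u,\qquad\beta=\lambda^{-1}\left(\cos u+\ii\eta^{-1}\sin u\right).
\]

\begin{claim}\label{cla:rotate}
$\|c_{j+1}-\alpha c_j\|\lesssim\delta\ell_j$ and $\|g_{j+1}^\perp-\beta\wt Pg_j^\perp\|\lesssim\delta\ell_j$.
\end{claim}

\begin{proof}
It suffices to prove $\|h-\alpha c-\beta g^\perp\|\lesssim\delta\ell$. Write
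\begin{equation}\label{eq:split}
h-\alpha c-\beta g^\perp=(D-\beta I)(g-Ac)+\big((D-\beta I)A-(\alpha-\beta)I\big)c .
\end{equation}
We estimate the two operators on the joint eigenspaces of $L$ and $R$. We have $\lambda(\beta-\alpha)=\gamma\cos u+\ii\eta^{-1}(1-\lambda\eta^2)\sin u$. Thus \eqref{eq:small} and \eqref{eq:A0} give
\[
|\alpha-\beta|\le8\sigma\delta,\qquad \sigma^2/2\le A_-\le2\sigma^2,\qquad A_-\le A_0\le(1+\eta)A_- .
\]

On the range of $Q_\pm$, the operator $D$ acts as $D_\pm=M_\pm e^{\pm\ii u}$, and $D_\pm A_\pm=(1\pm\eta)e^{\pm\ii u}=\alpha\pm\lambda\eta\beta$. Hence
\[
(D_\pm-\beta)A_\pm=\alpha-\beta,\qquad|D_\pm-\beta|A_\pm^{1/2}\le|\alpha-\beta|A_-^{-1/2}\lesssim\delta .
\]

On the range of $Q_0$, each eigenvalue of $D$ has the form $D_0=\rho^{-1}e^{\pm\ii(a-b)}$. Since $D_-=\rho^{-1}e^{-\theta-\ii u}$ and $\rho\ge1$, we have $|D_0-D_-|\le2\nu$. Using $\nu\sigma=\eta\delta$, we obtain
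\begin{align*}
|D_0-\beta|A_0^{1/2}&\lesssim\nu\sigma+|D_--\beta|A_-^{1/2}\lesssim\delta,\\
|(D_0-\beta)A_0-(\alpha-\beta)|&=\left|(D_0-D_-)A_0+(\alpha-\beta)\left(A_0/A_--1\right)\right|\lesssim\eta\delta .
\end{align*}

So the first term of \eqref{eq:split} has norm $\lesssim\delta\|A^{-1/2}(g-Ac)\|$, and the second has norm $\lesssim\eta\delta\|Q_0c\|$. Both are $\lesssim\delta\ell$, by \eqref{eq:ell} and Part 1 of Claim \ref{cla:structure}.
\end{proof}

\begin{claim}\label{cla:block}
If $1\le i\le k-m$, then
\[
\kappa\|c_i\|\lesssim\Lambda_i:=\ell_i+\ell_{i+m}+\frac1m\sum_{r=i}^{i+m-1}\ell_r .
\]
\end{claim}

\begin{proof}
Let $j=i+m$ and $c=c_i$. We have
\[
|\alpha|^2=1-\sigma^2\sin^2u\in[1-\delta^2,1],\qquad|\lambda\beta|^2=1+\eta^{-2}\sigma^2\sin^2u\le1+\delta^2.
\]
Hence $|\alpha|^m\ge1/2$, and for $r\le m$ the operator $(\beta\wt P)^r$ has norm at most $2$ on mean zero functions. Iterating Claim \ref{cla:rotate}, with $\delta\le1/m$, gives
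\[
\|c_j-\alpha^mc\|+\|g_j^\perp-\beta^m\wt P^mg_i^\perp\|\lesssim\Lambda_i .
\]
Now apply Part 2 of Claim \ref{cla:structure}, with multiplication on the \emph{left} at time $j$ and on the \emph{right} at time $i$. The error $g_i^\perp-\lambda\eta\,cX_i$ has mean zero, and $\lambda\ge1/2$, so
\begin{equation}\label{eq:compare}
\eta\,\big\|\alpha^mX_jc-\beta^m\wt P^m(cX_i)\big\|\lesssim\Lambda_i .
\end{equation}
We take the inner product with $X_jc$, which has norm $\|c\|$. The number
\[
\langle X_jc,\wt P^m(cX_i)\rangle=\E\big[\tr[c^*X_j(v_j)c\cdot X_i(v_i)]\big]
\]
is real, because $c^*X_j(v_j)c$ and $X_i(v_i)$ are Hermitian. Multiplying the inner product by $(\overline\beta/|\beta|)^m$ and taking the imaginary part therefore removes the second term of \eqref{eq:compare}. This leaves
\[
\eta\,|\alpha|^m\,|\sin(m\varphi)|\cdot\|c\|^2\lesssim\Lambda_i\|c\|,\qquad\text{where }\varphi=\arg(\beta\overline\alpha).
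\]
Finally, $\lambda\beta\overline\alpha=1+\ii\eta^{-1}\sigma^2\sin u\cos u$. As $|u|<1/2$, this shows that $|\varphi|\le\delta$ and $|\varphi|\gtrsim\sigma^2|\sin u|/\eta=\delta\kappa/\eta$. Since $1/2\le m\delta\le1$, we get $|\sin(m\varphi)|\gtrsim\kappa/\eta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay} when $\nu<\eta/2$]
Claim \ref{cla:block}, Part 3 of Claim \ref{cla:structure} and Cauchy-Schwarz give
\[
\kappa^2\cE_i\lesssim\ell_i^2+\ell_{i+m}^2+\frac1m\sum_{r=i}^{i+m-1}\ell_r^2 .
\]
Suppose $p+2m-1\le k$, and sum over $p\le i<p+m$. By Claim \ref{cla:loss},
\[
m\gamma\kappa^2\,\cE_{p+2m}\lesssim\gamma\sum_{r=p}^{p+2m-1}\ell_r^2\le\cE_p-\cE_{p+2m}.
\]
We have $m\gamma\kappa^2\le2$ by \eqref{eq:small}, so this implies $\cE_{p+2m}\le\exp(-\Omega(m\gamma\kappa^2))\,\cE_p$. Apply it to $\lfloor k/(2m)\rfloor\ge k/(2m)-1$ consecutive blocks. The rounding costs only a constant factor, again because $m\gamma\kappa^2\le2$.
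\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
By \eqref{eq:theta}, the power series of $\artanh$, and \eqref{eq:epsfacts},
\[
J_\lambda'(\eps)=\theta\ge\gamma\left(\eta+\frac{\eta^3}3\right)\ge\gamma\left(\frac\eps{1+\lambda}+\frac{\eps^3}{24}\right).
\]
Integrating gives $kJ_\lambda(\eps)\ge x^2/2+\eps^2x^2/96$. If $\eps\le1/2$, the denominator of $B_{k,\lambda}(\eps)$ is $\Theta(1+x)$. If $\eps>1/2$, then $e^{-\eps^2x^2/96}\lesssim1/(1+x)$. In both cases $B_{k,\lambda}(\eps)\lesssim e^{-x^2/2}/(1+x)$.
\end{proof}

\begin{remark}
Uniformity of the stationary distribution played no role. The proof applies to any stationary finite Markov chain whose transition operator has norm at most $\lambda$ on the mean zero functions in $L^2(\pi)$. One takes all means with respect to the stationary distribution $\pi$, and defines $\wt P$ by the conditional expectation. The proof also allows a different such operator at each step, with the same $\pi$.
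\end{remark}

\section{Proof of Theorem \ref{thm:opt}}\label{sec:opt}

Write $\tau=\tau_{k,\lambda}(\eps)$ and $B=B_{k,\lambda}(\eps)$. Theorem \ref{thm:main} with $d=1$ gives $\tau\lesssim B$. For the converse we reduce to independent coins, and then tilt exponentially as in \cite{BR60}. We need two classical facts.

\begin{lemma}[\cite{JS68,Dar64}]\label{lem:bernoulli}
Let $Y$ be a finite sum of independent Bernoulli variables whose mean $\mu$ is an integer. Then $\Pr[Y\ge\mu]\ge1/2$, and $\Pr[Y=j]$ is nonincreasing in $j$ for $j\ge\mu$.
\end{lemma}

\begin{claim}\label{cla:lower}
If $k_\pm=(1\pm\eps)k/2$ are integers, then $\tau\gtrsim B$.
\end{claim}

\begin{proof}
Give each of the two states its own sequence of independent coins, each showing heads with probability $\gamma/2$. On its $r$-th visit to a state, the sticky walk reads the $r$-th coin of that state, and it changes sign if the coin shows heads. Let $T_\pm$ be the number of heads among the first $k_\pm$ coins of the state $\pm1$, and let $T=T_--T_+$.

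Suppose that $\xi_1=1$ and that the walk makes its $(k_-+1)$-th visit to $-1$ by time $k$. At that moment it has left $-1$ exactly $T_-$ times, so it has left $+1$ exactly $T_-+1$ times. It has read fewer than $k_+$ coins of the state $+1$, so $T_+\ge T_-+1$. Thus $\xi_1=1$ and $T\ge0$ together imply $\sum_j\xi_j\ge\eps k$, and
\[
\tau\ge\tfrac12\Pr[T\ge0].
\]

Let $w=(1+\eta)/(1-\eta)$. Then $1-\gamma/2+\gamma w^{\mp1}/2=1/M_\pm$, and hence $\E[w^T]=e^{-kJ_\lambda(\eps)}$. Let $\mathbb Q$ be the probability measure with density $w^T/\E[w^T]$. Under $\mathbb Q$ the coins are still independent, and those counted by $T_\pm$ show heads with probability
\[
p_\pm=\frac{\gamma(1\mp\eta)}{2(1\pm\lambda\eta)}.
\]
By \eqref{eq:epsfacts}, $k_+p_+=k_-p_-=k\gamma\sigma^2/(4(1+\lambda\eta^2))$. So under $\mathbb Q$, the variable $T$ has mean zero and variance at most $k\gamma\sigma^2/2$.

Let $r=\lceil\sigma\sqrt{2k\gamma}\rceil$. Apply Lemma \ref{lem:bernoulli} to $T+k_+$. Together with Chebyshev's inequality, it gives $\mathbb Q[0\le T<r]\ge1/4$. It also shows that $\mathbb Q[T=j]$ is nonincreasing for $j\ge0$, as is $w^{-j}$. By Chebyshev's sum inequality,
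\[
e^{kJ_\lambda(\eps)}\,\Pr[T\ge0]\ge\sum_{j=0}^{r-1}w^{-j}\,\mathbb Q[T=j]\ge\frac1{4r}\sum_{j=0}^{r-1}w^{-j}\ge\frac1{4(1+2\eta r)}.
\]
The last step uses $(1-y)^r\le1/(1+ry)$ with $y=1-1/w\le2\eta$. Since $1+2\eta r\lesssim1+\eta\sigma\sqrt{k\gamma}$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We first show that $\tau\gtrsim B$ for every $\eps\le0.99$. If $k<400$, then $\tau\ge2^{-k}\gtrsim1\ge B$. Otherwise, let $\eps'$ be the smallest number that is at least $\eps$ and makes $(1+\eps')k/2$ an integer. Then $\tau=\tau_{k,\lambda}(\eps')$ and $\eps'\le\eps+2/k\le0.995$. On $(0,0.995]$ we have $J_\lambda'\le\artanh(0.995)$, and the denominator of $B_{k,\lambda}(\eps)$ is $\Theta(1+\eps\sqrt{\gamma k})$. Hence $B_{k,\lambda}(\eps')\gtrsim B$, and Claim \ref{cla:lower} applies to $\eps'$. We conclude that $B=\Theta(\tau)$ under either hypothesis of the theorem.

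The $i$-th eigenvalue is at least $\eps$ exactly when $N\ge i$. By Theorem \ref{thm:main}, this has probability at most $\E[N]/i\lesssim d\tau/i$.

For the lower bound, run $n=\lfloor d/i\rfloor$ independent sticky walks. Together they form a stationary walk on $\{-1,1\}^n$. Its transition matrix is symmetric, and its nontrivial eigenvalues are positive integer powers of $\lambda$. Let $f(v)$ be the diagonal matrix in which each coordinate of $v$ appears $i$ times, padded with zeros. Then $N\ge i$ as soon as one of the $n$ walks has sum at least $\eps k$. This happens with probability $1-(1-\tau)^n\gtrsim\min\{1,n\tau\}$, and $n\ge d/(2i)$.
\end{proof}

\begin{remark}\label{rem:lattice}
The comparison with $\tau$ fails if no condition is placed on $\eps$. Take $\lambda=0$, $d=1$, and a mean zero function with the two values $1$ and $-1+y$, for a small rational $y>0$. At the threshold $\eps k=k-2+y$ we have $\tau=2^{-k}$, while the tail probability tends to $(k+1)2^{-k}$ as $y\to0$. Theorem \ref{thm:main} still applies to the thresholds excluded from Theorem \ref{thm:opt}. For these, the worst-case probability lies between its values at the two neighboring thresholds with $(1+\eps)k/2$ integral, and we do not determine its exact order.
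\end{remark}

\appendix

\section{Elementary calculations}

\begin{lemma}\label{lem:cauchy}
Let $\theta>0$, let $a,b$ be independent Cauchy variables of scale $\theta/2$, and let
\[
Y=\frac{|\sin(a+b)|}{\min\{1,\theta+|a|+|b|\}}.
\]
Then $\E[\exp(-t^2Y^2)]\lesssim1/(1+t)$ for all $t>0$.
\end{lemma}

\begin{proof}
The expectation is at most $1$, and it equals $\int_0^\infty2se^{-s^2}\,\Pr[Y\le s/t]\,\mathrm ds$. So it suffices to show that $\Pr[Y\le r]\lesssim r$, and we may assume $r\le1/16$. Put $u=a+b$. We split the event $Y\le r$ into two parts.

Suppose first that $|u|>\pi/2$. Since $|\sin u|\le r$, we have $u=y+n\pi$ with $|y|\le\pi r/2$ and $n$ a nonzero integer. The variable $u$ is Cauchy, so its density $p$ decreases away from the origin. Hence $\frac\pi2p(y+n\pi)$ is at most the mass of the interval of length $\pi/2$ that adjoins $y+n\pi$ on the side of the origin. For fixed $y$ these intervals are disjoint, so $\sum_{n\ne0}p(y+n\pi)\le2/\pi$. Integrating over $y$, this part has probability at most $2r$.

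Suppose now that $|u|\le\pi/2$, and let $K=\theta/2+|a|$. Then
\[
|u|\le2|\sin u|\le2r(\theta+|a|+|b|)\le2r(2K+|u|),
\]
so $|u|\le8rK\le K/2$. Given $a$, this confines $b$ to an interval of length $16rK$, on which $\theta/2+|b|\ge K/2$. The density of $b$ on this interval is $\lesssim\theta/K^2\lesssim1/K$. So this part also has probability $\lesssim r$.
\end{proof}

\end{document}
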